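\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\parskip\smallskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{main}{Main Theorem}
\numberwithin{equation}{section}

\newcommand{\FF}{{\mathbb F}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\ball}{[\cC_\rho]_{<1}}
\newcommand{\sball}{[\cC_\infty]_{<1}}
\newcommand{\dom}{[\cC_\rho]^{\prec\,0}}

\begin{document}

\title[Noncommutative balls and multi-Toeplitz forms]
{Hyperbolic geometry on noncommutative balls via multi-Toeplitz forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 46L52, 47A20; Secondary: 32Q45, 47A13}
\keywords{Harnack part; Hyperbolic metric; Carath\'eodory metric;
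Multi-Toeplitz form; Joint operator radius; Joint spectral radius.}

\begin{abstract}
We give a short, self-contained proof of Popescu's theorem on the geometry of
the class $\cC_\rho$ of $n$-tuples of operators with an isometric
$\rho$-dilation. The theorem identifies the Harnack part of $0$ with the open
unit ball of the joint operator radius, computes its hyperbolic metric, and
asserts that this metric is complete and induces the norm topology. We also
prove its companion for the Carath\'eodory metric on the open unit ball of the
joint spectral radius.

The proof regards the Poisson kernel of an arbitrary $n$-tuple as a Hermitian
form on the finitely supported vectors of a Fock space, and uses only basic
Hilbert space theory. It gives the completeness of the hyperbolic metric on
every Harnack part of $\cC_\rho$, with no assumption on the spectral radius.
\end{abstract}

\maketitle

\section*{Contents}
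{\it
\quad Introduction
\begin{enumerate}
\item[1.] Multi-Toeplitz forms and Harnack domination
\item[2.] Bounded forms and the Carath\'eodory metric on $\sball$
\item[3.] Hyperbolic metric and the Harnack part of $0$
\item[4.] Comparison of the three topologies
\end{enumerate}
\quad References
}

\section*{Introduction}

Foia\c s \cite{Fo} proved that the strict contractions form the Harnack part
of $0$, and And\^o, Suciu, and Timotin \cite{AST} determined the contractions
which are Harnack dominated by $0$. Cassier and Suciu \cite{CS} extended both
results to $\rho$-contractions. Popescu developed a multivariable theory,
first for row contractions (\cite{Po-ball}, \cite{Po-dil}) and then, in
\cite{Po}, for the classes $\cC_\rho$ which he had introduced in
\cite{Po-unitary}. Our purpose is to give a simpler proof of the main result
of \cite{Po}. We begin with the definitions needed to state it.

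Fix a positive integer $n$, a number $\rho\in(0,\infty)$, and a Hilbert space
$\cH\ne\{0\}$. Let $\FF_n^+$ be the set of words in the letters
$g_1,\ldots,g_n$, with empty word $g_0$ and length function $|\alpha|$. For
$X=(X_1,\ldots,X_n)\in B(\cH)^n$ and $\alpha=g_{i_1}\cdots g_{i_k}$, put
$X_\alpha:=X_{i_1}\cdots X_{i_k}$, with $X_{g_0}:=I$. The norm and the
{\it joint spectral radius} of $X$ are
$$
\|X\|:=\Big\|\sum_{i=1}^n X_iX_i^*\Big\|^{1/2},\qquad
r(X):=\lim_{k\to\infty}\Big\|\sum_{|\alpha|=k}X_\alpha X_\alpha^*\Big\|^{1/2k}.
$$
A {\it row isometry} is an $n$-tuple $V$ with $V_i^*V_j=\delta_{ij}I$. We write
$X\in\cC_\rho$ if there is a row isometry $V$ on a space $\cK\supseteq\cH$ such
that $X_\alpha=\rho P_\cH V_\alpha|_\cH$ for all $\alpha\neq g_0$. The
{\it joint operator radius} is $\omega_\rho(X):=\inf\{t>0:\ X/t\in\cC_\rho\}$,
and we set
$$
\ball:=\{X:\ \omega_\rho(X)<1\},\qquad \sball:=\{X:\ r(X)<1\},\qquad
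\dom:=\cC_\rho\cap\sball.
$$

Throughout, $p=\sum_\alpha Z_\alpha\otimes a_\alpha$ is a noncommutative
polynomial whose coefficients are square matrices of any one size. The notation
$\Re p\geq0$ means that $\Re p(Y)\geq0$ whenever $\|Y\|\leq1$, on any Hilbert
space. (By continuity and restriction to separable reducing subspaces, this is
the same as testing all $Y$ with $\|Y\|<1$ on one infinite dimensional space.)
For $A,B\in\cC_\rho$ and $c>0$, we write $A\prec_cB$ if
$$
\Re p(A)+(\rho-1)\Re p(0)\leq c^2\,[\Re p(B)+(\rho-1)\Re p(0)]
\quad\text{whenever }\Re p\geq0.
$$
If this holds for some $c$, then $A$ is {\it Harnack dominated} by $B$, written
$A\prec B$. Mutual domination is denoted by $A\sim B$, and its equivalence
classes are the {\it Harnack parts} of $\cC_\rho$. The {\it hyperbolic} and
{\it Carath\'eodory} distances are
\begin{align*}
\delta_\rho(A,B)&:=\ln\inf\{c>1:\ A\prec_cB\text{ and }B\prec_cA\},
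&& A\sim B,\\
d_K(A,B)&:=\sup\{\|\Re p(A)-\Re p(B)\|:\ \Re p\geq0,\ \Re p(0)=I\},
&& A,B\in\sball.
\end{align*}
Finally, let $F^2$ be the full Fock space, with orthonormal basis
$\{e_\alpha\}_{\alpha\in\FF_n^+}$, and let $R_ie_\alpha:=e_{\alpha g_i}$. The
{\it reconstruction operator} of $X$ is $R_X:=\sum_iX_i^*\otimes R_i$.

The following statement gathers Theorems 2.5, 3.2, 3.5, 3.7, 5.3, and 6.2 and
Proposition 5.2 of \cite{Po}.

\begin{main}\
\begin{enumerate}
\item[(a)] An element $A\in\cC_\rho$ satisfies $A\prec0$ if and only if
$r(A)<1$. The Harnack part of $0$ is $\ball$.
\item[(b)] $\delta_\rho$ is a complete metric on every Harnack part of
$\cC_\rho$. For $A,B\in\ball$,
$$
\delta_\rho(A,B)=\ln\max\big\{\|C_{\rho,A}C_{\rho,B}^{-1}\|,\
\|C_{\rho,B}C_{\rho,A}^{-1}\|\big\},
$$
where
$$
C_{\rho,X}:=\big[\rho I+(1-\rho)(R_X^*+R_X)+(\rho-2)R_X^*R_X\big]^{1/2}
(I-R_X)^{-1}.
$$
On any Harnack part, $\delta_\rho(A,B)=\sup_{0\leq t<1}\delta_\rho(tA,tB)$.
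\item[(c)] $d_K$ is a complete metric on $\sball$, given by
$$
d_K(A,B)=2\,\big\|\Re\big[(I-R_A)^{-1}-(I-R_B)^{-1}\big]\big\|.
$$
It induces the norm topology, and $\dom$ is $d_K$-closed.
\item[(d)] On each Harnack part contained in $\dom$, the
$\delta_\rho$-topology is stronger than the $d_K$-topology. On $\ball$, both
are equal to the norm topology. The ball $\ball$ is not complete in norm, and
it is not $d_K$-complete unless $\dim\cH=1$ and $\rho\geq1$.
\end{enumerate}
\end{main}

This differs from \cite{Po} in two places. There, the completeness of
$\delta_\rho$ is proved for the Harnack parts contained in $\dom$, and here it
is proved for all parts. Also, the scalar exception in (d) is not mentioned in
\cite{Po}, whose example acts on a space of dimension $n+1$. We show that the
exception is necessary. The mapping theorems of \cite{Po} are not discussed
here.

The proof in \cite{Po} works with the Poisson kernels of the tuples $tX$,
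$t<1$, as bounded operators. It draws on the characterizations of $\cC_\rho$
from \cite{Po-unitary}, the representation of positive free pluriharmonic
functions by completely positive maps \cite{Po-pluri}, noncommutative Poisson
transforms, a functional calculus for $\cC_\rho$, and intertwiners of minimal
dilations. The later work on polyballs \cite{Po-poly} uses similar tools. We
need none of them. We attach to {\it every} $X\in B(\cH)^n$ one infinite matrix
$P_\rho(X)$ and test it only on finitely supported vectors. Inequalities
between such matrices survive norm limits in $X$, whatever the spectral radius
of the limit may be.

In Section 1, we prove a duality lemma for multi-Toeplitz forms. It expresses
$\cC_\rho$, the Harnack domination, and $d_K$ in terms of $P_\rho$ at the same
time.

In Section 2, we show that $P_\rho(X)$ is bounded exactly when $r(X)<1$, by
looking at its first column. This replaces the approximate eigenvector argument
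of \cite[Theorem 2.5]{Po} (see also \cite[Theorem 2.1]{CBB}). Since positivity
plays no role, the completeness of $d_K$ follows directly, and one does not
have to place a Cauchy sequence inside a common class $\cC_\rho$, as is done in
\cite[Theorem 5.3]{Po}.

In Section 3, we obtain the estimate
$\|A-B\|\leq2\rho\tanh\delta_\rho(A,B)$, which gives the completeness of
$\delta_\rho$ without passing through $d_K$. We then identify the Harnack part
of $0$ and compute its metric. In Section 4, we compare the topologies.

We close with the sources of the ideas used below. The implication
(i)$\Rightarrow$(ii) of Lemma \ref{dual} is the Naimark dilation on free
semigroups, due to Popescu \cite{Po-posi}. The test polynomials $q_m$ are
truncated Poisson kernels, as in the proof of \cite[Theorem 2.2]{Po}, and parts
(i) and (ii) of Corollary \ref{dict} are among the equivalences of
\cite[Theorems 1.1 and 2.2]{Po} (see \cite{Po-dil} for $\rho=1$). Lemma
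\ref{bdd} ends with the standard Stein equation argument; compare
\cite[Theorem 5.9]{Po-sim}. The compression, scaling, and factorization steps
in Theorems \ref{zero} and \ref{formula} follow \cite{Po}, and the two
estimates of Section 4 are variants of estimates found there. In terms of
$P_\rho$, the distance $2\delta_\rho$ is Thompson's part metric, and Theorem
\ref{complete} follows the classical pattern of completeness proofs for such
metrics (\cite{Th}, \cite{BB}; see also \cite{SV} for early work on the
hyperbolic metric on Harnack parts). None of these results is assumed in what
follows.

\section{Multi-Toeplitz forms and Harnack domination}

In this section, we translate the definitions above into inequalities between
Hermitian forms.

We start with a familiar property of the Cayley transform. Let $W$ be a
contraction with $I-W$ invertible, and let $Q:=\Re[(I+W)(I-W)^{-1}]$. For
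$x=(I-W)y$,
\begin{equation}\label{cayley}
\langle Qx,x\rangle=\Re\langle(I+W)y,(I-W)y\rangle=\|y\|^2-\|Wy\|^2\geq0.
\end{equation}
Since $\|y\|-\|Wy\|\leq\|x\|\leq\|y\|+\|Wy\|$, it follows that
\begin{equation}\label{harnack}
\frac{1-t}{1+t}\,I\leq Q\leq\frac{1+t}{1-t}\,I
\qquad\text{if }\ \|W\|\leq t<1.
\end{equation}

Let $\{K_\gamma\}_{\gamma\in\FF_n^+}$ be any family in $B(\cH)$ with $K_{g_0}$
self-adjoint. Define a matrix $K=[K(\alpha,\beta)]$ by
$$
K(\beta,\beta\gamma):=K_\gamma,\qquad K(\beta\gamma,\beta):=K_\gamma^*,
\qquad\beta,\gamma\in\FF_n^+,
$$
all other entries being $0$. We call $K$ a {\it multi-Toeplitz form}, and
regard it as the Hermitian form
$$
\langle Kx,y\rangle:=\sum_{\alpha,\beta}
\langle K(\alpha,\beta)x_\beta,y_\alpha\rangle
$$
on the space $\cF\subset\cH\otimes F^2$ of finite sums
$x=\sum x_\beta\otimes e_\beta$. These forms make up a real vector space which
contains the identity $I$, and we order them as forms on $\cF$. Put
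$$
\|K\|:=\inf\{t\geq0:\ -tI\leq K\leq tI\}\in[0,\infty].
$$
This is finite exactly when $K$ is the matrix of a bounded operator on
$\cH\otimes F^2$, and it is then the operator norm. For
$p=\sum Z_\alpha\otimes a_\alpha$, set
$$
K[p]:=\Re\sum_\alpha K_\alpha\otimes a_\alpha.
$$

\begin{lemma}\label{dual}
For a multi-Toeplitz form $K$, the following are equivalent:
\begin{enumerate}
\item[(i)] $K\geq0$;
\item[(ii)] there are a row isometry $V$ on a Hilbert space $\cK$ and a bounded
operator $J:\cH\to\cK$ such that $K_\alpha=J^*V_\alpha J$ for all
$\alpha\in\FF_n^+$;
\item[(iii)] $K[p]\geq0$ whenever $\Re p\geq0$;
\item[(iv)] $K[p]\geq0$ whenever $\Re p\geq0$ and $\Re p(0)=I$.
\end{enumerate}
In this case,
\begin{equation}\label{coef}
\|(K_{g_1},\ldots,K_{g_n})\|\leq\|K_{g_0}\|.
\end{equation}
\end{lemma}

\begin{proof}
Assume (i). Let $\cK$ be the completion of $\cF$, modulo null vectors, for the
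semi-inner product $\langle Kx,y\rangle$. Since
$K(g_i\alpha,g_j\beta)=\delta_{ij}K(\alpha,\beta)$, the maps
$h\otimes e_\beta\mapsto h\otimes e_{g_i\beta}$ induce a row isometry $V$ on
$\cK$. Let $Jh$ be the class of $h\otimes e_{g_0}$. Then
$\langle V_\alpha Jh,Jh'\rangle=\langle K_\alpha h,h'\rangle$ for all $\alpha$,
which proves (ii).

If (ii) holds, then $K[p]=(J\otimes I)^*\,\Re p(V)\,(J\otimes I)$, which gives
(iii). It also gives \eqref{coef}, because $\|V\|\leq1$ and
$\|J\|^2=\|K_{g_0}\|$. Clearly, (iii) implies (iv).

Assume (iv). The finite dimensional space
$\cE_m:=\operatorname{span}\{e_\alpha:\ |\alpha|\leq m\}$ is invariant under
each $R_i^*$. Put $N_i:=R_i^*|_{\cE_m}$. Thus
$N_\gamma e_{\beta\gamma}=e_\beta$, and $N_\gamma e_\alpha=0$ if $\alpha$ does
not end in $\gamma$. Consider the polynomial
$$
q_m:=I+2\sum_{1\leq|\gamma|\leq m}Z_\gamma\otimes N_\gamma.
$$
If $\|Y\|\leq1$, then $R_Y^*R_Y=\sum Y_iY_i^*\otimes I\leq I$. Hence the
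restriction $W:=\sum Y_i\otimes N_i$ of $R_Y^*$ is a contraction. As
$W^{m+1}=0$, we have $q_m(Y)=(I+W)(I-W)^{-1}$, so $\Re q_m\geq0$ by
\eqref{cayley}. Therefore
$$
0\leq K[q_m]=K_{g_0}\otimes I+\sum_{1\leq|\gamma|\leq m}
\big(K_\gamma\otimes N_\gamma+K_\gamma^*\otimes N_\gamma^*\big)
=[K(\alpha,\beta)]_{|\alpha|,|\beta|\leq m}.
$$
Since $m$ is arbitrary, (i) follows.
\end{proof}

For any $X\in B(\cH)^n$, let $P_\rho(X)$ be the multi-Toeplitz form with
$K_{g_0}=\rho I$ and $K_\alpha=X_\alpha$ for $\alpha\neq g_0$. Note that
$$
P_\rho(0)=\rho I\qquad\text{and}\qquad
P_\rho(X)[p]=\Re p(X)+(\rho-1)\Re p(0).
$$

\begin{corollary}\label{dict}\
\begin{enumerate}
\item[(i)] $X\in\cC_\rho$ if and only if $P_\rho(X)\geq0$.
\item[(ii)] For $A,B\in\cC_\rho$, we have $A\prec_cB$ if and only if
$P_\rho(A)\leq c^2P_\rho(B)$.
\item[(iii)] For $A,B\in\sball$, we have $d_K(A,B)=\|P_\rho(A)-P_\rho(B)\|$.
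\item[(iv)] For each $x\in\cF$, the function
$X\mapsto\langle P_\rho(X)x,x\rangle$ is norm continuous on all of $B(\cH)^n$.
In particular, $\cC_\rho$ is norm closed.
\end{enumerate}
\end{corollary}

\begin{proof}
For $K=P_\rho(X)$, condition (ii) of the lemma is the definition of
$X\in\cC_\rho$, with $\cH$ embedded in $\cK$ by the isometry $\rho^{-1/2}J$.
This proves (i). For (ii), apply the lemma to $c^2P_\rho(B)-P_\rho(A)$. For
(iii), apply it to the forms $tI\pm(P_\rho(A)-P_\rho(B))$, whose values at a
polynomial with $\Re p(0)=I$ are $tI\pm(\Re p(A)-\Re p(B))$. Finally, the
function in (iv) involves only finitely many of the products $X_\alpha$.
\end{proof}

\section{Bounded forms and the Carath\'eodory metric on $\sball$}

In this section, we determine when $P_\rho(X)$ is bounded. This gives part (c)
of the Main Theorem and the first half of part (a).

A bounded multi-Toeplitz form $K$ maps $h\otimes e_{g_0}$ to
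$\sum_\alpha K_\alpha^*h\otimes e_\alpha$. Taking norms, we obtain
\begin{equation}\label{column}
\sum_{\alpha\in\FF_n^+}K_\alpha K_\alpha^*\leq\|K\|^2I.
\end{equation}

\begin{lemma}\label{bdd}
Let $X\in B(\cH)^n$. The form $P_\rho(X)$ is bounded if and only if $r(X)<1$,
and then
\begin{equation}\label{res}
P_\rho(X)=(I-R_X)^{-1}+(I-R_X^*)^{-1}+(\rho-2)I.
\end{equation}
In particular, $X\mapsto P_\rho(X)$ is norm continuous on $\sball$.
\end{lemma}

\begin{proof}
Suppose that $P_\rho(X)$ is bounded. By \eqref{column}, the series
$G:=\sum_\alpha X_\alpha X_\alpha^*$ converges strongly, and $I\leq G\leq MI$
for some constant $M$. The positive map $\Phi(T):=\sum_iX_iTX_i^*$ satisfies
$\Phi(G)=G-I\leq(1-1/M)G$. Hence
$$
\sum_{|\alpha|=k}X_\alpha X_\alpha^*=\Phi^k(I)\leq\Phi^k(G)\leq M(1-1/M)^kI,
$$
and so $r(X)^2\leq1-1/M<1$.

For the converse, note that
\begin{equation}\label{powers}
R_X^k(h\otimes e_\beta)=\sum_{|\gamma|=k}X_\gamma^*h\otimes e_{\beta\gamma}.
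\end{equation}
Thus $(R_X^k)^*R_X^k=\sum_{|\gamma|=k}X_\gamma X_\gamma^*\otimes I$, and $R_X$
has spectral radius $r(X)$. If $r(X)<1$, the series
$\rho I+\sum_{k\geq1}(R_X^k+R_X^{*k})$ converges in norm to the right side of
\eqref{res}. By \eqref{powers}, its matrix is $P_\rho(X)$.
\end{proof}

\begin{corollary}\label{prec0}
If $A\in\cC_\rho$, then $A\prec0$ if and only if $r(A)<1$.
\end{corollary}

\begin{proof}
By Corollary \ref{dict}, $A\prec0$ means that the positive form $P_\rho(A)$ is
bounded.
\end{proof}

\begin{theorem}\label{cara}
$d_K$ is a complete metric on $\sball$, and it is given by the formula in
{\rm (c)}. It induces the norm topology, and $\dom$ is $d_K$-closed.
\end{theorem}

\begin{proof}
The formula follows from Corollary \ref{dict}(iii) and \eqref{res}. Keeping
only the words of length one in \eqref{column}, we get
$$
\|A-B\|\leq\|P_\rho(A)-P_\rho(B)\|=d_K(A,B).
$$
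So $d_K$ is a metric and, by the continuity in Lemma \ref{bdd}, its topology is
the norm topology. Since $\cC_\rho$ is norm closed, $\dom$ is $d_K$-closed.

A $d_K$-Cauchy sequence $\{A^{(k)}\}$ is Cauchy in norm, so it has a norm limit
$A\in B(\cH)^n$. Given $\epsilon>0$, for all large $j,k$ we have
$$
-\epsilon I\leq P_\rho(A^{(j)})-P_\rho(A^{(k)})\leq\epsilon I.
$$
Let $j\to\infty$. By Corollary \ref{dict}(iv),
$\|P_\rho(A)-P_\rho(A^{(k)})\|\leq\epsilon$ for all large $k$. Hence
$P_\rho(A)$ is bounded, $r(A)<1$ by Lemma \ref{bdd}, and
$d_K(A^{(k)},A)\to0$.
\end{proof}

\section{Hyperbolic metric and the Harnack part of $0$}

In this section, we prove part (b) of the Main Theorem and finish part (a).

Let $A,B\in\cC_\rho$ and $\epsilon\geq0$. By Corollary \ref{dict}, we have
$A\sim B$ and $\delta_\rho(A,B)\leq\epsilon$ if and only if
\begin{equation}\label{order}
e^{-2\epsilon}P_\rho(B)\leq P_\rho(A)\leq e^{2\epsilon}P_\rho(B).
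\end{equation}

\begin{theorem}\label{complete}
On every Harnack part $\Delta$ of $\cC_\rho$, the function $\delta_\rho$ is a
complete metric, and
\begin{equation}\label{tanh}
\|A-B\|\leq2\rho\tanh\delta_\rho(A,B),\qquad A,B\in\Delta.
\end{equation}
\end{theorem}

\begin{proof}
Put $s:=e^{2\delta_\rho(A,B)}$. The forms $sP_\rho(A)-P_\rho(B)$ and
$sP_\rho(B)-P_\rho(A)$ are positive. By \eqref{coef}, both $sA-B$ and $sB-A$
have norm at most $\rho(s-1)$. Their difference is $(s+1)(A-B)$, which gives
\eqref{tanh}. Thus $\delta_\rho$ separates points. The other axioms of a metric
are immediate from \eqref{order}.

By \eqref{tanh}, a $\delta_\rho$-Cauchy sequence $\{A^{(k)}\}\subset\Delta$ has
a norm limit $A$, which lies in $\cC_\rho$. Given $\epsilon>0$, for all large
$j,k$ we have
$$
e^{-2\epsilon}P_\rho(A^{(k)})\leq P_\rho(A^{(j)})
\leq e^{2\epsilon}P_\rho(A^{(k)}).
$$
Let $j\to\infty$. By Corollary \ref{dict}(iv), the same inequalities hold with
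$A$ in place of $A^{(j)}$. Hence $A\in\Delta$, and
$\delta_\rho(A,A^{(k)})\leq\epsilon$ for all large $k$.
\end{proof}

Next, we identify the Harnack part of $0$.

\begin{theorem}\label{zero}
For $A\in B(\cH)^n$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\omega_\rho(A)<1$;
\item[(ii)] $A\in\cC_\rho$ and $A\sim0$;
\item[(iii)] $r(A)<1$ and $P_\rho(A)\geq aI$ for some $a>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
If (i) holds, there are $t\in(0,1)$ and a row isometry $V$ such that
$A_\alpha=\rho P_\cH(tV)_\alpha|_\cH$ for $\alpha\neq g_0$. Comparing entries,
we see that $P_\rho(A)$ is the compression of $\rho P_1(tV)$ to
$\cH\otimes F^2$. By \eqref{res}, $P_1(tV)=\Re[(I+W)(I-W)^{-1}]$, where
$W:=R_{tV}$ has norm $t$. So \eqref{harnack} gives
$$
\frac{1-t}{1+t}\,\rho I\leq P_\rho(A)\leq\frac{1+t}{1-t}\,\rho I.
$$
Since $P_\rho(0)=\rho I$, Corollary \ref{dict} yields (ii). That (ii) implies
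(iii) follows from \eqref{order} and Lemma \ref{bdd}. If (iii) holds, then
$r(tA)<1$ and, by the continuity in Lemma \ref{bdd}, $P_\rho(tA)\geq0$ for
$t>1$ close to $1$. Hence $tA\in\cC_\rho$ and $\omega_\rho(A)\leq1/t<1$.
\end{proof}

\begin{theorem}\label{formula}
If $A,B\in\ball$, then
$$
\delta_\rho(A,B)=\ln\max\big\{\|C_{\rho,A}C_{\rho,B}^{-1}\|,\
\|C_{\rho,B}C_{\rho,A}^{-1}\|\big\}.
$$
If $A,B\in\cC_\rho$ and $A\sim B$, then
$\delta_\rho(A,B)=\sup_{0\leq t<1}\delta_\rho(tA,tB)$.
\end{theorem}

\begin{proof}
For $X\in\ball$, the operator $P_\rho(X)$ is positive and invertible by Theorem
\ref{zero}, and \eqref{res} gives
$$
(I-R_X^*)P_\rho(X)(I-R_X)=\rho I+(1-\rho)(R_X^*+R_X)+(\rho-2)R_X^*R_X.
$$
So $C_{\rho,X}$ is well defined and invertible, and
$P_\rho(X)=C_{\rho,X}^*C_{\rho,X}$. Therefore $A\prec_cB$ if and only if
$\|C_{\rho,A}C_{\rho,B}^{-1}\|\leq c$. The first formula follows, since the
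larger of the norms of two mutually inverse operators is at least $1$.

Now let $A\sim B$ in $\cC_\rho$ and $0\leq t<1$, so that $tA,tB\in\ball$. If
$\Re p\geq0$, the same is true of $p(tZ)$. Hence $A\prec_cB$ implies
$tA\prec_ctB$. Conversely, if $tA\prec_ctB$ for all $t<1$, then $A\prec_cB$ on
letting $t\to1$. The same holds with $A$ and $B$ interchanged, and the second
formula follows.
\end{proof}

\section{Comparison of the three topologies}

In this section, we prove the remaining part (d) of the Main Theorem.

\begin{theorem}\label{top}\
\begin{enumerate}
\item[(i)] On each Harnack part contained in $\dom$, the $\delta_\rho$-topology
is stronger than the $d_K$-topology.
\item[(ii)] On $\ball$, the metrics $\delta_\rho$ and $d_K$ both induce the
norm topology.
\item[(iii)] The ball $\ball$ is not complete in norm. It is $d_K$-complete if
and only if $\dim\cH=1$ and $\rho\geq1$.
\end{enumerate}
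\end{theorem}

\begin{proof}
Let $A,B\in\dom$ with $A\sim B$. Subtracting $P_\rho(B)$ in \eqref{order} and
using $1-e^{-2\epsilon}\leq e^{2\epsilon}-1$, we obtain
$$
d_K(A,B)\leq\big(e^{2\delta_\rho(A,B)}-1\big)\|P_\rho(B)\|,
$$
which proves (i).

Fix $B\in\ball$ and $a>0$ with $P_\rho(B)\geq aI$. If $A\in\ball$ and
$\eta:=d_K(A,B)/a<1$, then
$$
(1-\eta)P_\rho(B)\leq P_\rho(A)\leq(1+\eta)P_\rho(B),
$$
so $\delta_\rho(A,B)\leq-\frac12\ln(1-\eta)$. Together with (i) and Theorem
\ref{cara}, this proves (ii).

For (iii), take any $Y\neq0$. If $\dim\cH\geq2$, choose it of the form
$(T,0,\ldots,0)$ with $T^2=0$. Elements of $\cC_\rho$ have norm at most $\rho$,
so $\omega_\rho(Y)\geq\|Y\|/\rho>0$. Also $\omega_\rho(Y)<\infty$, because
$P_\rho(tY)\to\rho I$ in norm as $t\to0$. Thus $X:=Y/\omega_\rho(Y)$ satisfies
$\omega_\rho(X)=1$ and $\|X\|\leq\rho$. The points $(1-1/k)X\in\ball$ converge
in norm to $X\notin\ball$, so $\ball$ is not complete in norm.

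If $\dim\cH\geq2$, then $r(X)=0$. If $\rho<1$, then $r(X)\leq\|X\|<1$. In both
cases the same points converge to $X$ in the metric $d_K$, by Theorem
\ref{cara}, so $\ball$ is not $d_K$-complete.

Finally, let $\dim\cH=1$ and $\rho\geq1$. Every $A\in\sball$ then has
$\|R_A\|=\|A\|=r(A)<1$. By \eqref{res} and \eqref{harnack},
$P_\rho(A)\geq P_1(A)\geq aI$ for some $a>0$. Theorem \ref{zero} shows that
$\ball=\sball$, and this set is $d_K$-complete by Theorem \ref{cara}.
\end{proof}

This completes the proof of the Main Theorem.

\end{document}
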